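\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\slr}{\widehat{\mathfrak{sl}}_r}
\newcommand{\gln}{\widehat{\mathfrak{gl}}_n}

\begin{document}

\title[Affine Opers and the XXX Bethe Ansatz Equations]
{Affine Opers and Solutions of the XXX Bethe Ansatz Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the XXX Bethe ansatz equations associated to the affine Lie
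algebra $\slr$ and dominant integral weights of total level $n$. To every
solution we assign, by a Wronskian formula, an affine $\gln$ oper. This is
a differential operator of order $n$ which has trivial local monodromy for
all values of a spectral parameter.

For non-resonant weights we prove that this construction is a bijection
from the set of populations of solutions onto the set of all such opers
with prescribed exponents at zero and infinity. The bijection exchanges
level and rank. It is the affine version of the bispectral duality between
the XXX and trigonometric Gaudin models.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz reduces the spectral problem of a quantum integrable
model to a system of algebraic equations. One then wants to know what the
solutions of that system are. For the Gaudin model the answer is a case of
the geometric Langlands correspondence: solutions give differential
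operators without monodromy, called opers.

The Bethe ansatz equations of the XXX model can be written for any
symmetrizable Kac-Moody algebra. Mukhin and Varchenko organized their
solutions into families, the populations, and proposed the population as
the object to be classified and counted, see \cite{MV1, MV2}. In type
$A_r$ they identified populations with points in intersections of Schubert
varieties. For a simple Lie algebra they introduced discrete Miura opers
and proved that each population is a flag variety. They also asked whether
discrete opers have a role in a version of the geometric Langlands
correspondence.

\medskip

In this paper we classify the populations of the affine Lie algebra
$\slr$. Its Dynkin diagram is a cycle, and for that reason the equations
contain a parameter $\beta$ which cannot be removed by shifts of
variables. Let $n$ be the total level of the weights. To a solution we
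assign a Fuchsian differential operator $D$ of order $n$ in a new variable
$z$, such that for every $\la\in\C$ all solutions of the equation
\begin{equation}\label{intro}
D f\ =\ \la\, z^{-\beta}\,(z^{-1}-1)^r f
\end{equation}
are meromorphic at every point of $\C^\times$. Equation \eqref{intro} is
the scalar form of an affine $\gln$ oper with marked points $0,1,\infty$
and level $r$ at $z=1$. Affine opers were introduced by Feigin and Frenkel
as the Langlands parameters of affine Gaudin models, see \cite{FF}.

Our main result is that for non-resonant weights this construction is a
bijection between the populations and \emph{all} equations \eqref{intro}
with that property, suitably normalized and with prescribed exponents at
$0$ and $\infty$. Nothing is assumed about the number, positions or
multiplicities of the other singular points of $D$. For irrational $\beta$
the non-resonance condition holds for fundamental weights at generic
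points, and also for homogeneous chains of one fundamental weight.

The bijection exchanges level and rank. We show that the weight at
infinity of a solution and the exponents of $D$ at $z=1$ give
complementary subsets of $\Z/(n+r)\Z$. This is the combinatorial rule of
the level-rank duality of affine Lie algebras, cf. \cite{Fr}.

\medskip

The proof is based on the following observation. Since the monodromy is
trivial for all $\la$, the oper determines a space of Laurent series at
each point $p\ne1$. At $p=1$ there is a choice of a chain of such spaces,
and the choices form the affine flag variety of $SL_r$. The Mellin
transform turns each choice into a tuple of polynomials and conjugates the
differential oper to a discrete Miura oper. It turns the projective lines
of the flag variety into the reproduction procedure.

\medskip

In finite type $A$, the duality between the XXX and trigonometric Gaudin
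equations is due to Mukhin, Tarasov and Varchenko \cite{MTV}. They
transform finite-dimensional spaces of quasi-exponentials. Feigin, Jimbo
and Mukhin proposed a duality of quantum toroidal models and proved that
the two families of integrals of motion commute, see \cite{FJM1, FJM2}. An
affine version of \cite{MTV} is stated as an expectation by Masoero,
Mukhin and Raimondo in \cite{MMR}. The $\slr$ XXX equations with zero
weights were studied by Krichever and Varchenko in \cite{KV}. Grigorev and
Mukhin related second order operators without monodromy for all $\la$ to
$\widehat{\mathfrak{sl}}_2$ Gaudin populations in \cite{GM}.

Several of our tools are known. Section \ref{lattices} is a version of
Wilson's adelic Grassmannian and bispectral involution \cite{W}, cf.
\cite{CH, HI, MTV}. The use of triviality of monodromy for all values of a
spectral parameter goes back to \cite{DG}. Chains of spaces of Laurent
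series describe the Gaudin population with zero weights in \cite{VW}. The
removal of common roots in Lemma \ref{generic} is modeled on an argument
in \cite{GM}.

We do not compute the number of populations. Our theorem identifies that
counting problem with the counting problem for affine opers. For resonant
weights we prove only that a population is determined by its oper together
with a factorization of $D$. All bijections in the paper are bijections of
sets.

\medskip

Section \ref{pop} contains the Bethe ansatz equations and their
populations. In Section \ref{lattices} we assign a polynomial to a
collection of spaces of Laurent series. In Section \ref{opers} we define
affine opers and their flags. In Section \ref{duality} we relate flags to
solutions of the Bethe ansatz equations, and in Section \ref{cells} we
discuss weights at infinity and Bruhat cells. The main results are Theorem
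\ref{main} and Corollary \ref{main cor}.

\section{Populations of Solutions of the Affine Bethe Equations}\label{pop}

\subsection{The Bethe ansatz equations with parameter $\beta$}
Fix $r\ge2$ and $\beta\in\C$. A \emph{tuple} is a sequence
$\bs y=(y_i)_{i\in\Z}$ of monic polynomials such that
$y_{i+r}(x)=y_i(x+\beta)$. We write $l_i=\deg y_i$.

Fix a tuple $\bs T=(T_i)$, which encodes the weights. Set $n_i=\deg T_i$
and $n=n_0+\dots+n_{r-1}$. We assume that $n\ge1$. For a tuple $\bs y$ set
\[
Q_i(x)\ =\ T_i(x)\,y_{i-1}(x)\,y_{i+1}(x+1).
\]
The tuple $\bs y$ is \emph{generic} if every $y_i$ has simple roots and is
coprime to $y_i(x+1)$ and $Q_i(x)$. A \emph{Bethe solution} is a generic
tuple such that
\begin{equation}\label{BAE}
y_i(t+1)\,Q_i(t-1)\ +\ y_i(t-1)\,Q_i(t)\ =\ 0
\end{equation}
for all $i$ and all roots $t$ of $y_i$. In that case $Q_i(t-1)\neq0$ too.

For $r\ge3$ these are the equations of \cite[Section 2]{MV2} for $\slr$
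with arbitrary symmetric parameters $b_{i,m}$. Indeed, rescale the step to
$h=1$ and read the indices in \cite{MV2} modulo $r$. Set $d_0=0$ and
$d_{i+1}=d_i+b_{i,i+1}-1$, and replace $y_i(x),T_i(x)$ by
$y_i(x+d_i),T_i(x+d_i)$. This gives \eqref{BAE} with $\beta=d_r$. For
$r=2$ the equations of \cite{MV2} are those with $\beta=-1$.

A fundamental weight $\omega_i$ contributes one linear factor to $T_i$, so
$n$ is the total level. The weight at infinity $\Lambda_\infty$ satisfies
$\langle\Lambda_\infty,\alpha_i^\vee\rangle=n_i+l_{i-1}-2l_i+l_{i+1}$.

\subsection{Reproduction procedure}
The polynomials $\tilde y_i$ such that
\begin{equation}\label{wr}
y_i(x+1)\,\tilde y_i(x)\ -\ y_i(x)\,\tilde y_i(x+1)\ =\ c\,Q_i(x)
\qquad\text{for some }c\in\C
\end{equation}
form a vector space of dimension one or two. The tuple $\bs y$ is
\emph{fertile} if the dimension is two for all $i$. A generic fertile
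tuple is a Bethe solution, as one sees by evaluating \eqref{wr} with
$c\ne0$ at $x=t$ and $x=t-1$.

Let $\tilde y_i$ be a monic solution of \eqref{wr}. Replacing
$y_{i+kr}(x)$ by $\tilde y_i(x+k\beta)$ for all $k$, we obtain a
\emph{descendant of $\bs y$ in the $i$-th direction}. The relation of
being a descendant is symmetric and generates an equivalence relation on
tuples. A \emph{population} is the equivalence class of a Bethe solution.

\subsection{Non-resonant weights}
We say that $\bs T$ is \emph{non-resonant} if for all $i,j\in\Z$
\[
T_i(a)=T_j(a')=0,\quad a-a'\in\Z\qquad\Longrightarrow\qquad i=j,\quad a=a'.
\]
Then $\beta$ is irrational. Multiple roots are allowed. For instance, the
homogeneous chain $T_0=x^n$, $T_1=\dots=T_{r-1}=1$ is non-resonant for
every irrational $\beta$.

\begin{lemma}\label{generic}
Let $\bs T$ be non-resonant. Then every equivalence class which consists
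of fertile tuples contains a generic tuple, and hence is a population.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z+\Z\beta$. Fix a tuple $\bs y^0$ of the class. Let $Z$ be
the union of the $\Gamma$-cosets of the roots of all $T_i$ and $y^0_i$.
Call a tuple \emph{clean} if the roots of $y_0\cdots y_{r-1}$ outside $Z$
are simple and pairwise incongruent modulo $\Gamma$. The tuple $\bs y^0$
is clean. Choose a clean tuple $\bs y$ in the class for which
$y_0\cdots y_{r-1}$ has the least number of roots in $Z$, counted with
multiplicities. It is enough to show that this number is zero, since then
$\bs y$ is generic.

Let $\tilde y_i$ solve \eqref{wr} with $c=1$. Set $g=\gcd(y_i,\tilde y_i)$
and $f=\tilde y_i/y_i$. The function $f$ is not constant, so each equation
$f(x+\gamma)=f(x)$ with $\gamma\ne0$ has finitely many solutions. Hence,
for all but countably many $b\in\C$, the roots of $(\tilde y_i-by_i)/g$
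are simple, lie outside $Z$, and are incongruent modulo $\Gamma$ to each
other and to the roots of all $y_j$. The corresponding descendant is
clean. By minimality, $g$ and $y_i$ have the same order at every point of
$Z$.

For $t\in Z$ set $m_i(t)=\ord_ty_i$ and $\delta_i(t)=m_i(t)-m_{i-1}(t)$.
The polynomial $g(x)g(x+1)$ divides $Q_i$. Therefore
\[
\delta_{i+1}(t+1)\ \ge\ \delta_i(t)-\ord_tT_i,\qquad i\in\Z,\ t\in Z.
\]
Restrict $t$ to one coset of $\Z$. Since $\beta$ is irrational, $m_i(t)$
is non-zero for finitely many pairs $(i,t)$. At most one pair satisfies
$T_i(t)=0$. On every diagonal $t-i=\mathrm{const}$ not containing that
pair, $\delta$ is non-decreasing and finitely supported, hence zero. So
for each $t$ the sum $\sum_i\delta_i(t)=0$ has at most one non-zero term.
Thus $\delta=0$ and $m=0$.
\end{proof}

\section{Lattices and the Mellin Transform}\label{lattices}

\subsection{Differential and difference operators}
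Let $\theta=z\,d/dz$ and $\cD=\C[z^{\pm1}][\theta]$. We have
$g(\theta)z=z\,g(\theta+1)$. The skew field of fractions of $\cD$ contains
the ring $\cD_z=\C(z)[\theta]$ of differential operators. It also contains
the ring $\cD_\theta$ of finite sums $G=\sum_jz^jg_j(\theta)$ with
rational $g_j$. The latter acts on functions of $x$ from the right by
difference operators,
\[
(\psi G)(x)\ =\ \sum_jg_j(x)\,\psi(x+j).
\]
A differential operator is \emph{monic} if it is monic in $\theta$.

A non-zero element $G$ of the skew field can be expanded as a series
$\sum z^jg_j(\theta)$ in increasing powers of $z$, and also in decreasing
powers. Denote by $\sigma_0(G)$ and $\sigma_\infty(G)$ the first terms of
the two expansions. The maps $\sigma_0,\sigma_\infty$ are multiplicative.
For $G\in\cD_\theta$ they give the lowest and highest terms. For a monic
differential operator with coefficients regular at $0$ and $\infty$ they
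give the indicial polynomials at those points.

\subsection{Lattices}
For $p\in\C^\times$ let $\cO_p=\C[[z-p]]$ and $\m^k=(z-p)^k\cO_p$,
$k\in\Z$. A \emph{lattice at $p$} is a vector subspace
$V\subset\C((z-p))$ with $\m^k\subset V\subset\m^{-k}$ for large $k$. Its
\emph{index} is $\ind V=\dim V/\m^k-k$.

Let $G=\sum_{j=0}^Ng_j\,(d/dz)^j$ be an operator of order $N$ over
$\C((z-p))$. Its kernel is taken in $\C((z-p))$, and $G^{-1}V$ denotes the
full preimage of $V$. Set $\nu(G)=\max_j(j-\ord_pg_j)$. Then
\[
G\,(z-p)^k\ =\ \chi(k)\,(z-p)^{k-\nu(G)}+\dots,
\]
where $\chi$ is a non-zero polynomial of degree at most $N$. Its roots are
the \emph{exponents} of $G$. The number $\nu$ is additive in products. For
large $k$ the map $G:\m^k\to\m^{k-\nu(G)}$ is bijective. Hence $GV$ is a
lattice for any lattice $V$, and
\begin{equation}\label{index}
\ind GV\ =\ \ind V+\nu(G)-\dim(V\cap\ker G).
\end{equation}

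We say that $G$ is \emph{monodromy free at $p$} if $\dim\ker G=N$. A right
factor of such an operator is monodromy free. If $G$ is monodromy free,
then its exponents are the $N$ distinct orders of the non-zero elements of
$\ker G$, and $\nu(G)=N-\ord_pg_N$. So the singularity is regular, and for
meromorphic coefficients the formal solutions converge. Subtracting
elements of $\ker G$ from a series $f\notin\ker G$, we can find $f'$ such
that
\begin{equation}\label{reduce}
f'-f\in\ker G,\qquad \ord_pf'\ge\ord_pf,\qquad \ord_pf'=\ord_pGf+\nu(G).
\end{equation}

\begin{lemma}\label{zero}
Let $G$ be monic and $\ind V=0$. Then $\ind GV\ge0$, with equality if and
only if $G$ is monodromy free at $p$ and $\ker G\subset V$.
\end{lemma}

\begin{proof}
We have $\nu(G)\ge N\ge\dim\ker G$, with equalities if $G$ is monodromy
free. Now use \eqref{index}.
\end{proof}

An \emph{adelic lattice} is a family $W=(W_p)_{p\in\C^\times}$ of lattices
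of index zero such that $W_p=\cO_p$ for all but finitely many $p$. We
write $\cO=(\cO_p)$. Operations on adelic lattices are performed at each
$p$. Note that $g(\theta)\cO=\cO$ for every non-zero polynomial $g$.

A \emph{pencil} is a family of adelic lattices which coincide at all
$p\ne1$, while $W_1$ runs over the lattices lying strictly between two
fixed lattices $W^-\subset W^+$ of indices $-1$ and $1$.

\subsection{The polynomial of an adelic lattice}

\begin{proposition}\label{KW}
Let $W$ be an adelic lattice.
\begin{enumerate}
\item[(i)] There is a unique pair of a monic operator $K_W\in\cD_z$ and a
monic polynomial $y_W$ such that
\[
K_W\cO=W,\qquad\sigma_0(K_W)=y_W(\theta),\qquad
\sigma_\infty(K_W)=y_W(\theta-1).
\]
\item[(ii)] If $G\in\cD_z$ and $G\cO\subset W$, then
$K_W^{-1}G\in\cD_\theta$.
\item[(iii)] On a pencil, the map $W\mapsto y_W$ is the projectivization
of a linear map $\C^2\to\C[x]$.
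\end{enumerate}
\end{proposition}

\begin{proof}
Choose $u=\prod_{a=1}^d(z-p_a)$, $p_a\ne0$, such that $uW\subset\cO$. The
codimension of $uW_p$ in $\cO_p$ is $\ord_pu$. Let $\xi_1,\dots,\xi_d$ be
the union of bases of the annihilators of the spaces $uW_p$, where $\xi_a$
is a functional on $\cO_{p_a}$.

Fix a value of $\log p$ for each $p$, with $\log1=0$. The \emph{Mellin
transform} of a functional $\xi$ on $\cO_p/\m^k$ is
$\hat\xi(x)=\xi(z^x)\in p^x\C[x]$. It determines $\xi$, and the transform
of $\xi\circ G$ is $\hat\xi G$ for $G\in\cD$. Set $\psi_a=\hat\xi_a$.

The operator $z-\psi_1(\theta+1)/\psi_1(\theta)\in\cD_\theta$ preserves
each summand of $\bigoplus_pp^x\C(x)$, and its kernel there is $\C\psi_1$.
Apply it to $\psi_2,\dots,\psi_d$ and repeat. We obtain an operator
\[
H_0=(z-c_1(\theta))\cdots(z-c_d(\theta)),\qquad c_a(\infty)=p_a,
\]
with $\psi_aH_0=0$ for all $a$. The same elimination shows that the
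Casorati determinant is non-zero. Define a monic polynomial $y$ by
\begin{equation}\label{cas}
\det\big(\psi_a(x+j)\big)_{1\le a\le d,\ 0\le j<d}\ =\
\mathrm{const}\cdot p_1^x\cdots p_d^x\ y(x-1).
\end{equation}
By Cramer's rule, $H=H_0\,y(\theta-1)$ lies in $\cD$. Its highest term is
$z^dy(\theta-1)$ and its lowest term is $u(0)y(\theta)$. As
$\theta\to\infty$, the coefficients of $H_0$ tend to those of $u$. Hence
$K=u^{-1}H$ is a monic differential operator with $\sigma_0(K)=y(\theta)$
and $\sigma_\infty(K)=y(\theta-1)$. Since $\xi_a\circ H=0$, we have
$K\cO\subset W$. Lemma \ref{zero} gives $K\cO=W$.

Let $G\cO\subset W$. Then $uG$ preserves $\cO$, so $uG\in\cD$, and
$\psi_a\,(uG)=0$ for all $a$. Write $uG=HL+R$, where $L,R\in\cD_\theta$
and $R$ contains only the powers $z^0,\dots,z^{d-1}$. Then $\psi_aR=0$ for
all $a$, so $R=0$ by \eqref{cas}. Thus $K^{-1}G=L\in\cD_\theta$.

If $(K',y')$ is another pair as in (i), then $K^{-1}K'\in\cD_\theta$ has
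lowest term $(y'/y)(\theta)$ and highest term $(y'/y)(\theta-1)$. These
terms must coincide. So $y'/y$ is periodic, $y'=y$, and $K'=K$. This
proves (i) and (ii).

For a pencil choose one polynomial $u$, with $uW^+\subset\cO_1$. Then all
functionals but one can be kept fixed, and the remaining one runs over
$(uW^+/uW^-)^*$. The determinant \eqref{cas} is linear in it. This proves
(iii).
\end{proof}

\section{Affine Opers and Flag Varieties}\label{opers}

\subsection{Affine opers}
Set $w=z^{-1}-1$. A sequence $\bs D=(D_i)_{i\in\Z}$ of monic operators in
$\cD_z$ is \emph{admissible} if
\[
D_{i+r}=z^{-\beta}D_i\,z^\beta,\qquad
\sigma_0(D_i)=\sigma_\infty(D_i)=T_i(\theta-1).
\]
Its \emph{scalar form} is the monic operator of order $n$
\[
D\ =\ (w^{r-1}D_{r-1}w^{1-r})\cdots(wD_1w^{-1})\,D_0 .
\]
We have
\begin{equation}\label{symbols}
\sigma_0(D)=\prod_{i=0}^{r-1}T_i(\theta+i-1),\qquad
\sigma_\infty(D)=\prod_{i=0}^{r-1}T_i(\theta-1).
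\end{equation}
An admissible sequence is an \emph{oper} if
\begin{enumerate}
\item[(a)] the coefficient of $\theta^{n-1}$ in $D$ has no pole other than
$z=1$;
\item[(b)] for every $\la\in\C$ the operator $D-\la z^{-\beta}w^r$ is
monodromy free at every $p\in\C^\times$.
\end{enumerate}
Condition (a) is a normalization. The choice of a local branch of
$z^\beta$ plays no role.

\begin{lemma}\label{scalar}
Let $\bs T$ be non-resonant. Then every monic $D\in\cD_z$ satisfying
\eqref{symbols}, {\rm(a)} and {\rm(b)} is the scalar form of a unique oper.
\end{lemma}

\begin{proof}
The operator $D$ is Fuchsian, and its solutions are meromorphic on the
universal cover of $\C^\times$. So its monic right factors in $\cD_z$
correspond to the subspaces of solutions invariant under the monodromy
around $0$. The exponents of a right factor at $0$ and at $\infty$ are
among those of $D$, and modulo $\Z$ they are determined by the eigenvalues
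of the monodromy on the subspace.

The roots of different polynomials among $T_0,\dots,T_{r-1}$ are
incongruent modulo $\Z$. Hence for each $k$ there is exactly one monic
right factor $D^{(k)}$ whose $\sigma_0$ and $\sigma_\infty$ are the
products \eqref{symbols} taken over $i<k$. Its kernel is the sum of the
generalized eigenspaces of the monodromy belonging to the roots of
$T_0,\dots,T_{k-1}$. These kernels increase with $k$, and the relations
$D^{(k+1)}=w^kD_kw^{-k}D^{(k)}$ determine the required sequence.
\end{proof}

\subsection{Stable lattices}
For an admissible sequence set
\[
E_i=w^{-1}D_i,\qquad F_i=E_{i-1}\cdots E_0,\qquad
E=z^\beta F_r=z^\beta w^{-r}D ,
\]
where $F_0=1$. Fix $p\in\C^\times$. Let $\ep=1$ if $p=1$ and $\ep=0$
otherwise. A lattice $V$ at $p$ is \emph{stable} if
$\ker E\subset V\subset EV$.

\begin{lemma}\label{stable}
Assume {\rm(b)}. Let $e_1,\dots,e_n$ be the exponents of $D$ at $p$. Set
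$\nu=n+\ep r$ and $S=\bigcup_m\ker E^m$.
\begin{enumerate}
\item[(i)] The numbers $e_s+k\nu$, $1\le s\le n$, $k\ge0$, are distinct.
They are the orders of the non-zero elements of $S$. We have $ES=S$.
\item[(ii)] The lattice $S+\m^M$ is stable for large $M$. If $V$ is
stable, then $S\subset E^{-1}V\subset V$ and $\dim V/E^{-1}V=\ep r$.
Moreover, $EV$ and all subspaces between $E^{-1}V$ and $V$ are stable.
\item[(iii)] If $V,V'$ are stable, then $E^{-m}V\subset V'$ for large $m$.
\item[(iv)] For $p\ne1$ there is exactly one stable lattice. It has index
zero if and only if the coefficient of $\theta^{n-1}$ in $D$ is regular at
$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu(E)=\nu>0$. Hence the exponents of
$G=(E-\la_1)\cdots(E-\la_m)$ do not depend on the $\la_j$. They are
$e_s+k\nu$, $0\le k<m$, counted with multiplicities. For $M$ large and
independent of the $\la_j$, the space $\ker G$ is isomorphic to the kernel
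of the induced map
\[
\m^{-M}/\m^M\ \to\ \m^{-M-m\nu}/\m^{M-m\nu}.
\]
If the $\la_j$ are distinct, then $\dim\ker G=nm$ by (b). By
semicontinuity $\dim\ker E^m=nm$. This proves (i).

For large $M$ we have $E(S+\m^M)=S+\m^{M-\nu}$, so $S+\m^M$ is stable. Let
$V$ be stable. If $Ef\in V\subset EV$, then $f\in V+\ker E=V$. Thus
$E^{-1}V\subset V$, and $S\subset E^{-1}V$ by induction. Since
$E(E^{-1}V)=V$, formula \eqref{index} gives the codimension. The lattice
$EV$ is clearly stable. If $E^{-1}V\subset V'\subset V$, then
$EV'\supset V\supset V'$. This proves (ii).

By \eqref{reduce} and the equality $ES=S$, for all $k$ we have
\begin{equation}\label{contract}
E^{-1}(S+\m^k)\ \subset\ S+\m^{k+\nu}.
\end{equation}
This implies (iii), since $V\subset\m^{-M}$ and $V'\supset S+\m^M$ for
large $M$.

Let $p\ne1$. Then $E^{-1}V=V$ for stable $V$, and (iii) gives uniqueness.
The numbers $e_s+kn$ include all large integers, so they are the orders of
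the non-zero elements of the stable lattice. Its index is therefore
$\big(\binom n2-\sum e_s\big)/n$. The coefficient of $\theta^{n-1}$ has at
most a simple pole at $p$, with residue
$p\big(\binom n2-\sum e_s\big)$. This proves (iv).
\end{proof}

\subsection{Flags}
A \emph{flag} of an admissible sequence $\bs D$ is a sequence
$\bs U=(U_i)_{i\in\Z}$ of adelic lattices such that each $W_i=D_iU_i$ is
an adelic lattice and
\[
U_{i+r}=z^{-\beta}U_i,\qquad w\,U_{i+1}\subset W_i .
\]
The \emph{$i$-th line} through $\bs U$ is the set of flags which differ
from $\bs U$ only in the lattices $U_{i+kr}$, $k\in\Z$.

\begin{theorem}\label{flags}
An admissible sequence has a flag if and only if it is an oper. The flags
of an oper are in bijection with the points of the affine flag variety of
$SL_r$. On an $i$-th line the lattice $U_i$ runs over a pencil, and any
two flags are connected by a finite chain of lines.
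\end{theorem}

\begin{proof}
Let $\bs U$ be a flag. We work at a point $p$. By Lemma \ref{zero}, each
$D_i$ is monodromy free and $\ker E_i\subset U_i$. We also have
$U_{i+1}\subset E_iU_i$. By induction, $F_i$ is monodromy free,
$\ker F_i\subset U_0$, and $U_i\subset F_iU_0$. Hence $U_0$ is stable and
$\nu(E)=n+\ep r$. The lattice $(E-\la)U_0$ lies in $EU_0$, which has index
$\ep r$. By \eqref{index}, $\dim\ker(E-\la)\ge n$. This proves (b), and
(a) follows from Lemma \ref{stable}(iv).

Set $V_i=F_i^{-1}U_i$. Then $F_iV_i=U_i$, so $\ind V_i=-\ep i$, and
\begin{equation}\label{chain}
V_0\supset V_1\supset\dots\supset V_r=E^{-1}V_0,\qquad
\dim V_i/V_{i+1}=\ep ,
\end{equation}
where $V_0$ is stable of index zero. Conversely, let $\bs D$ be an oper,
and take such a chain. For $i\le r$ the operator $F_i$ is a right factor
of $E$, so it is monodromy free and its kernel lies in $V_r$. By
\eqref{index}, the lattices $U_i=F_iV_i$ and $D_iU_i=wF_{i+1}V_i$,
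$0\le i<r$, have index zero. The latter contains
$wF_{i+1}V_{i+1}=wU_{i+1}$, where $U_r=F_rV_r=z^{-\beta}U_0$. Thus the
components of flags at $p$ correspond to the chains \eqref{chain}.

For $p\ne1$ there is exactly one chain by Lemma \ref{stable}(iv). It gives
$U_i=\cO_p$ if all $D_i$ are regular at $p$. For $p=1$, Lemma
\ref{stable}(ii) provides stable lattices of every index, so chains exist.
Hence an oper has a flag.

Let $p=1$. Fix a stable lattice $V$ and set $X=\bigcup_mE^mV$. The
operator $E$ is bijective on $X/S$. Let $s$ be its inverse. The
$\C[s]/(s^m)$-module $V/E^{-m}V$ has dimension $rm$ and $r$ generators, so
it is free. Therefore
\[
\varprojlim_m\ X/E^{-m}V\ \simeq\ \C((s))^r .
\]
By Lemma \ref{stable}(iii), the stable lattices are exactly the
$s$-invariant subspaces lying between $E^{-m}V$ and $E^mV$ for some $m$.
They correspond to the $\C[[s]]$-lattices in $\C((s))^r$. So the chains
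\eqref{chain}, extended by $V_{i+r}=E^{-1}V_i$, are the complete periodic
chains of $\C[[s]]$-lattices with $V_0$ of given volume. They form the
affine flag variety of $SL_r$.

On an $i$-th line, $V_i$ runs over the lattices strictly between $V_{i+1}$
and $V_{i-1}$, so $U_i$ runs over a pencil. Any two points of the affine
flag variety are connected by such lines because of the Bruhat
decomposition, see \cite{Ku}.
\end{proof}

\section{Flags and Solutions of the Bethe Equations}\label{duality}

\subsection{The discrete Miura oper of a flag}
To a flag $\bs U$ we assign the polynomials $y_i=y_{U_i}$. Since
$K_{U_{i+r}}=z^{-\beta}K_{U_i}z^\beta$, they form a tuple, denoted by
$\bs y(\bs U)$. For any tuple $\bs y$ set
\[
N_i\ =\ z^{-1}y_i(\theta)-y_i(\theta-1),\qquad
L_i\ =\ N_i\ y_{i-1}(\theta-1)^{-1}.
\]

\begin{lemma}\label{conj}
For a flag $\bs U$ with tuple $\bs y$ we have $y_{W_i}=y_i$ and
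\begin{equation}\label{intertwine}
D_i\,K_{U_i}=K_{W_i}\,T_i(\theta-1),\qquad w\,K_{U_i}=K_{W_{i-1}}\,L_i .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{KW}(ii), $K_{W_i}^{-1}D_iK_{U_i}\in\cD_\theta$. Its
lowest and highest terms are $T_i(\theta-1)q(\theta)$ and
$T_i(\theta-1)q(\theta-1)$, where $q=y_i/y_{W_i}$. They coincide, so $q=1$
and the first identity holds.

Similarly, $K_{W_{i-1}}^{-1}wK_{U_i}\in\cD_\theta$. Its lowest term is
$z^{-1}y_i(\theta)/y_{i-1}(\theta-1)$ and its highest term is
$-y_i(\theta-1)/y_{i-1}(\theta-1)$. So it equals $L_i$.
\end{proof}

Thus $K_{U_0}^{-1}E^{-1}K_{U_0}=M_{\bs y}\,z^{-\beta}$, where $E^{-1}$ is
now the formal inverse and
\[
M_{\bs y}\ =\ T_0(\theta-1)^{-1}L_1\ T_1(\theta-1)^{-1}L_2\ \cdots\
T_{r-1}(\theta-1)^{-1}L_r .
\]
This factorized difference operator of order $r$ is the affine counterpart
of the discrete Miura opers of \cite{MV1, MV2}.

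\begin{proposition}\label{lines}
The tuple $\bs y(\bs U)$ is fertile. The $i$-th line through $\bs U$ is
mapped bijectively onto the set of descendants of $\bs y(\bs U)$ in the
$i$-th direction.
\end{proposition}

\begin{proof}
By \eqref{intertwine},
\[
K_{W_{i-1}}^{-1}\,w\,D_i^{-1}\,w\,K_{U_{i+1}}\ =\
L_i\ T_i(\theta-1)^{-1}L_{i+1}.
\]
The left hand side is constant along the $i$-th line, and so are
$y_{i\pm1}$. On the right hand side, the coefficient of $z^{-1}$ evaluated
at $\theta=x+1$ is
\[
-\ \frac{y_{i+1}(x)\,y_{i+1}(x+1)}{y_i(x)}
\left(\frac{y_i(x+1)}{Q_i(x)}+\frac{y_i(x-1)}{Q_i(x-1)}\right).
\]
Let $\tilde y_i$ be the $i$-th polynomial of another flag on the line.
Equating the expressions for $y_i$ and $\tilde y_i$, we find that the
rational function
\[
\big(y_i(x+1)\tilde y_i(x)-y_i(x)\tilde y_i(x+1)\big)/Q_i(x)
\]
has period $1$. Hence it is constant, and $\tilde y_i$ solves \eqref{wr}.

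If $\tilde y_i=y_i$, then the two flags have the same operator
$K_{U_i}=w^{-1}K_{W_{i-1}}L_i$, so they coincide. By Proposition
\ref{KW}(iii), the line is therefore mapped bijectively onto the
projectivization of a two-dimensional space of solutions of \eqref{wr}.
That space contains all solutions.
\end{proof}

Together with Theorem \ref{flags} this gives the following statement.

\begin{corollary}\label{class}
For an oper $\bs D$, the set $P(\bs D)$ of the tuples of its flags is an
equivalence class of fertile tuples. \hfill$\square$
\end{corollary}

\subsection{The oper of a Bethe solution}
Let $\bs y$ be a Bethe solution. For a root $t$ of $y_i$ set
\begin{align*}
\phi_{i,t}\ &=\ y_{i+1}(t+1)\,z^t\ -\ y_{i+1}(t)\,z^{t+1},\\
\phi^\circ_{i,t}\ &=\ \frac{y_{i+1}(t+1)}{T_i(t-1)}\,z^t\ -\
\frac{y_{i+1}(t)}{T_i(t)}\,z^{t+1}.
\end{align*}
All four coefficients are defined and non-zero, since
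$Q_i(t)Q_i(t-1)\ne0$. Let $K_i$ and $K_i^\circ$ be the monic differential
operators whose kernels are spanned by the $l_i$ functions $\phi_{i,t}$
and $\phi^\circ_{i,t}$, respectively. Set
\begin{equation}\label{formula}
D_i\ =\ K_i\ T_i(\theta-1)\ (K_i^\circ)^{-1}.
\end{equation}

\begin{theorem}\label{construction}
For a Bethe solution $\bs y$ there is a unique pair of an oper
$\bs D_{\bs y}$ and a flag $\bs U$ of that oper such that
$\bs y(\bs U)=\bs y$. The oper is given by \eqref{formula}, and
$U_i=K_i^\circ\cO$.
\end{theorem}

\begin{proof}
Write $K_i$ as a ratio of Wronskians with respect to $\theta$. Up to a
common power of $z$, all the minors are polynomials in $z$ of degree at
most $l_i$. In the denominator, the coefficients of $z^0$ and $z^{l_i}$
are non-zero multiples of the Vandermonde determinant of the roots of
$y_i$. Hence $K_i\in\cD_z$, $\sigma_0(K_i)=y_i(\theta)$ and
$\sigma_\infty(K_i)=y_i(\theta-1)$. The same holds for $K_i^\circ$. By
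Lemma \ref{zero}, $U_i=K_i^\circ\cO$ and $W_i=K_i\cO$ are adelic lattices.
By Proposition \ref{KW}(i), $y_{U_i}=y_i$.

We have $T_i(\theta-1)\phi^\circ_{i,t}=\phi_{i,t}$. So $K_i^\circ$ is a
right factor of $K_iT_i(\theta-1)$, and $D_i$ is a differential operator.
Replacing $i$ by $i+r$ multiplies the kernels of $K_i,K_i^\circ$ by
$z^{-\beta}$. Hence the sequence $(D_i)$ is admissible,
$U_{i+r}=z^{-\beta}U_i$, and $D_iU_i=W_i$.

We claim that
\begin{equation}\label{key}
K_{i-1}\,N_i\ =\ w\,K_i^\circ\ y_{i-1}(\theta-1).
\end{equation}
Both sides have order $l_{i-1}+l_i$ and leading coefficient $w$. The
kernel of the right hand side is spanned by the functions $z^{t'+1}$,
where $y_{i-1}(t')=0$, and the functions
\[
f_t\ =\ \frac{z^t}{Q_i(t-1)}\ -\ \frac{z^{t+1}}{Q_i(t)},\qquad y_i(t)=0,
\]
because $y_{i-1}(\theta-1)f_t$ is a non-zero multiple of
$\phi_{i,t}^\circ$. Now $N_iz^{t'+1}=\phi_{i-1,t'}$, while
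\[
N_if_t\ =\ -\left(\frac{y_i(t-1)}{Q_i(t-1)}+\frac{y_i(t+1)}{Q_i(t)}\right)z^t
\ =\ 0
\]
by the Bethe ansatz equations. This proves \eqref{key}. Applying it to
$\cO$, we get $wU_i\subset W_{i-1}$. So $\bs U$ is a flag, and $(D_i)$ is
an oper by Theorem \ref{flags}.

To prove uniqueness, take any oper and flag with tuple $\bs y$. By
\eqref{intertwine}, $K_{W_i}N_{i+1}=wK_{U_{i+1}}\,y_i(\theta-1)$. Applying
this to $z^{t+1}$, where $y_i(t)=0$, we get $K_{W_i}\phi_{i,t}=0$. Hence
$K_{W_i}=K_i$. Then \eqref{intertwine} determines all $K_{U_i}$ and $D_i$.
\end{proof}

\noindent{\bf Example.} Let $T_0=(x-a)(x-a')$ and $T_1=\dots=T_{r-1}=1$,
where $a-a'\ne\pm1$ and $\beta\ne0,-r$. Set $t=(a+a'+1)/2$. The tuple
$y_i=x-t+i\beta/r$ is a Bethe solution. The functions $\phi_{0,t}$ and
$\phi^\circ_{0,t}$ are proportional to $z^t(z-p)$ with $p=1+r/\beta$, and
\[
D\ =\ (\theta-a-1)(\theta-a'-1)\ -\ \frac{2pz}{(z-p)^2}.
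\]
For an operator of this form, condition (b) says that $p$ is a critical
point of $z^{-\beta}w^r$. That is indeed the case for $p=1+r/\beta$.

\subsection{Theorem on bijection}

\begin{theorem}\label{main}
${}$
\begin{enumerate}
\item[(i)] For any $\bs T$ and $\beta$, two Bethe solutions have the same
oper if and only if they belong to the same population.
\item[(ii)] If $\bs T$ is non-resonant, then every oper is the oper of a
Bethe solution.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{class} and Theorem \ref{construction}, the population of
$\bs y$ is $P(\bs D_{\bs y})$. So the oper determines the population. If
$\bs y'$ is a Bethe solution in $P(\bs D_{\bs y})$, then
$\bs D_{\bs y'}=\bs D_{\bs y}$ by the uniqueness in Theorem
\ref{construction}. This proves (i).

Let $\bs T$ be non-resonant and let $\bs D$ be an oper. By Corollary
\ref{class} and Lemma \ref{generic}, the set $P(\bs D)$ contains a Bethe
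solution $\bs y$. By the same uniqueness, $\bs D=\bs D_{\bs y}$.
\end{proof}

Combining the theorem with Lemma \ref{scalar}, we obtain the
classification.

\begin{corollary}\label{main cor}
Let $\bs T$ be non-resonant. Then the populations of solutions of the
$\slr$ Bethe ansatz equations \eqref{BAE} are in bijection with the
operators
\[
D\ =\ \theta^n+a_1(z)\,\theta^{n-1}+\dots+a_n(z),\qquad a_j\in\C(z),
\]
having the following properties. The coefficients are regular at $0$ and
$\infty$, and the indicial polynomials there are \eqref{symbols}. The
function $a_1$ has no pole other than $z=1$. For every $\la\in\C$, all
local solutions of equation \eqref{intro} at every point of $\C^\times$
are meromorphic. \hfill$\square$
\end{corollary}

\begin{corollary}
If $n=1$ and $\beta$ is irrational, then every Bethe solution belongs to
the population of the tuple $y_i=1$, $i\in\Z$.
\end{corollary}

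\begin{proof}
The function $a_1$ has at most a simple pole at $z=1$, no other poles, and
prescribed values at $0$ and $\infty$. So there is at most one oper.
\end{proof}

\section{Weights at Infinity and Bruhat Cells}\label{cells}

\subsection{Level and rank}
For a tuple $\bs y$ set
\[
v_i\ =\ l_{i+1}-l_i+n_0+\dots+n_i+i,\qquad 0\le i<r,
\]
and $v_{i+r}=v_i+n+r$. Then
$v_i-v_{i-1}=\langle\Lambda_\infty+\rho,\alpha_i^\vee\rangle$, so the
$v_i$ are the usual coordinates of the shifted weight at infinity.

\begin{theorem}\label{level rank}
Let $\bs D$ be an oper and $\bs y\in P(\bs D)$. Then the $r$ numbers
$v_0,\dots,v_{r-1}$ and the $n$ exponents of $D$ at $z=1$ together form a
complete system of residues modulo $n+r$.
\end{theorem}

\begin{proof}
We work at $p=1$. For lattices $V'\subset V$ of codimension one, let
$j(V,V')$ be the largest order of an element of $V\setminus V'$. It is the
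only order which occurs in $V$ and does not occur in $V'$. If $G$ is
monodromy free and $\ker G\subset V'$, then by \eqref{reduce}
\begin{equation}\label{jump}
j(GV,GV')\ =\ j(V,V')-\nu(G).
\end{equation}

Let $\bs y=\bs y(\bs U)$. A functional $\xi$ annihilates the lattice
$N_{i+1}\cO_1\subset\cO_1$ if and only if $\hat\xi N_{i+1}=0$, that is,
$\hat\xi$ is proportional to $y_{i+1}$. Since
$\hat\xi(x)=\sum_k\binom xk\,\xi((z-1)^k)$, this lattice has codimension
one and $j(\cO_1,N_{i+1}\cO_1)=l_{i+1}$.

By \eqref{intertwine}, $K_{W_i}$ maps the pair $\cO_1\supset N_{i+1}\cO_1$
onto the pair $W_i\supset wU_{i+1}$, which also has codimension one. So
$\ker K_{W_i}\subset N_{i+1}\cO_1$, and $j(W_i,wU_{i+1})=l_{i+1}-l_i$.
Apply \eqref{jump} to $G=wF_{i+1}$ and the chain \eqref{chain}, and then
to $G=E$. We get
\begin{equation}\label{vi}
j(V_i,V_{i+1})\ =\ v_i,\qquad i\ge0 .
\end{equation}

By \eqref{contract}, an order occurs in all $V_i$ if and only if it occurs
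in $S$. Hence the set of orders occurring in $V_0$ is the disjoint union
of $n+r$ arithmetic progressions with difference $n+r$, starting at
$v_0,\dots,v_{r-1}$ and $e_1,\dots,e_n$. This set contains all large
integers, and the theorem follows.
\end{proof}

\subsection{Populations and Bruhat cells}
The construction also describes each population. The next statement is the
set-theoretic form of the flag variety conjecture recalled in
\cite[Section 2.5]{MV2}, for $\slr$ and irrational $\beta$.

\begin{proposition}
Let $\beta$ be irrational and let $\bs D$ be an oper. Then
$\bs U\mapsto\bs y(\bs U)$ is a bijection from the affine flag variety of
$SL_r$ onto $P(\bs D)$. It maps the Bruhat cells onto the sets of tuples
with fixed degrees.
\end{proposition}

\begin{proof}
Let $\bs U,\bs U'$ have the same tuple. Set $G=K_{U'_0}K_{U_0}^{-1}-1$. By
\eqref{intertwine}, $F_rG=(z^{-\beta}Gz^\beta)F_r$. If $G\ne0$, then
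$\sigma_\infty(G)=z^{-k}g(\theta)$ with $k\ge1$, and
\[
C(x-k)\,g(x)\ =\ g(x+\beta)\,C(x),\qquad C(x)=\prod_{i=0}^{r-1}T_i(x-1).
\]
So the image of the divisor of $C$ in $\C/\Z\beta$ is invariant under the
shift by $k$. This is impossible, since $n\ge1$ and $k$ has infinite order
in $\C/\Z\beta$. Hence $K_{U_0}=K_{U'_0}$, and \eqref{intertwine} gives
$\bs U=\bs U'$.

Let $X$ be as in the proof of Theorem \ref{flags}, and set
$X^k=S+(X\cap\m^k)$. We have $\dim X^k/X^{k+1}\le1$, and
$E^{-1}X^k=X^{k+n+r}$ by \eqref{contract}. So the distinct spaces $X^k$
form a complete periodic chain of stable lattices. By \eqref{vi}, $v_i$ is
the largest $k$ such that $V_i\cap X^k\not\subset V_{i+1}$. Hence the sets
of flags with fixed $(v_i)$ are the Bruhat cells with respect to that
chain.

It remains to see that on $P(\bs D)$ the differences $l_{i+1}-l_i$
determine the degrees. By \eqref{wr}, passing to a descendant either
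preserves $l_i$ or replaces it by $\deg Q_i+1-l_i$. Therefore
\[
\sum_{i=0}^{r-1}\Big(\tfrac12(l_{i+1}-l_i)^2-(n_i+1)\,l_i\Big)
\]
is constant on $P(\bs D)$. Adding $c$ to all $l_i$ changes this sum by
$-c(n+r)$, so $c=0$.
\end{proof}

\end{document}
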